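\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\frk}{{\mathfrak k}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\UU}{\operatorname{U}}

\begin{document}
\title{Minimal universal subspaces for representations of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every complex representation of a compact connected Lie group, we find the least dimension of a complex subspace, or of a complex algebraic subvariety, that meets all orbits. In particular, we determine how many Slater determinants are needed to write an arbitrary fermionic state in a suitable orthonormal basis of modes.
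\end{abstract}

\section{Introduction}

A subspace of a representation $V$ of a compact group $K$ is called \emph{universal} if it meets every $K$-orbit. Many normal forms of linear algebra are statements of this kind. The triangular matrices are universal for unitary similarity by Schur's theorem, and the singular value decomposition and the factorizations of Takagi and Youla give further examples. An and {\DJ}okovi\'c \cite{AD} studied the notion for general compact groups by means of Euler classes on flag manifolds. Here we answer the question of how small a universal complex subspace can be.

The question has received most attention in quantum information theory, where $K$ is a group of local unitary transformations. Ac\'in et al.\ \cite{Acin} reduced a state of three qubits to five product terms, and Carteret, Higuchi and Sudbery \cite{CHS} gave such a decomposition for any number of distinguishable particles. For $N$ fermions in $M$ modes one has $V=\Lambda^N\CC^M$ and $K=\UU(M)$. The cases with $N\leq 2$ or $N\geq M-2$ are classical. Chen, Chen, {\DJ}okovi\'c and Zeng \cite{CCDZ} proved that, for $N=3$ and $M$ even, the least number of Slater determinants spanning a universal subspace is $M(M-1)(M-5)/6$. Their subspace consists of single occupancy states, and they showed that these states are no longer universal when $3<N\leq M/2$. As far as we know, the minimum for general $N$ and $M$ has not been determined.

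Our construction of universal subspaces follows the idea of \cite{CHS}, which is to maximize one coordinate after another along an orbit. For fermions, the first step is the familiar fact that single excitations vanish in a basis of maximal overlap \cite{KS}. For a general group, the steps form a tower of Levi subgroups. Each maximum lies on a slice of the kind that occurs in the local structure theorem of Brion, Luna and Vust \cite{BLV}, and this identifies the dimension at which the tower stops.

The more delicate point is that nothing smaller is possible. For a subspace spanned by weight vectors, which is the case considered in \cite{CCDZ}, one can count parameters. For other complex subspaces this count is too weak. When $K=\UU(M)$, for instance, it leaves room for codimension $\lfloor (M^2-1)/2\rfloor$, whereas the true bound is $M(M-1)/2$. We close the gap by looking at infinity. We use the logarithms of certain $K$-invariant norms, of the type studied for spherical varieties by Batyrev, Harada, Hofscheier and Kaveh \cite{BHHK}. On a subvariety of too small a dimension, these logarithms stay close to finitely many hyperplanes. This is an elementary form of the theorems of Bergman \cite{Bergman} and Bieri--Groves \cite{BG}, and we prove it in the appendix.

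Our main result (Theorem \ref{mainthm}) says that the least dimension of a universal subvariety of an affine variety with an action of $K_\CC$ is the codimension of a general orbit of a maximal unipotent subgroup. For a representation, the minimum is attained by a subspace spanned by weight vectors, and it can be read off from the principal isotropy group. For fermions with $3\leq N\leq M-3$, it equals $\binom MN-\binom M2$, and we list the Slater determinants that can be omitted (Corollary \ref{corfermion}). We also obtain the minimum for bosons, for distinguishable particles and for Bogoliubov transformations. It follows as well that Schur's triangular form is optimal among all complex algebraic normal forms (Corollary \ref{corothers}).

The theorem concerns only the dimension. Universal subspaces of the least dimension are far from unique, and it would be interesting to classify them.

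\section{Basics on highest weight vectors}\label{secbasics}

Let $K$ be a compact connected Lie group with Lie algebra $\frk$, maximal torus $T$ and complexification $G$. Let $B\supset T$ be a Borel subgroup of $G$ and $U$ its unipotent radical. Representations of $K$ are complex and finite-dimensional. An \emph{affine $G$-variety} is an irreducible complex affine variety with an algebraic action of $G$. A \emph{subvariety} is a Zariski closed subset, which may be reducible. Dimensions of vector spaces and varieties are complex dimensions. The standard facts recalled in this section can be found in \cite{PV,Timashev}.

For a compact Lie group $H$, we write
\[
\nu(H):=\tfrac12(\dim_\RR H-\rk H).
\]
This is the dimension of a maximal unipotent subgroup of $H_\CC$. Hence $\nu(K)=\dim U$, and $\nu(H')\leq\nu(H)$ for every closed subgroup $H'$ of $H$.

Let $X$ be an affine $G$-variety. The group acts on $\CC[X]$ by $(gf)(x)=f(g^{-1}x)$. A nonzero $B$-eigenvector is called a \emph{highest weight vector}; it generates an irreducible $G$-module. We set
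\[
q(X):=\dim X-\max_{x\in X}\dim Ux .
\]
This number does not depend on $B$. It is the sum of the complexity and the rank of $X$. By Rosenlicht's theorem, $q(X)$ is the transcendence degree of $\CC(X)^U$. Since $U$ is unipotent, this field is the field of fractions of $\CC[X]^U$, which is spanned by highest weight vectors. Thus $q(X)$ is the largest number of algebraically independent highest weight vectors in $\CC[X]$. If $X_0\subset X$ is an irreducible $G$-stable subvariety, then $\CC[X]^U\to\CC[X_0]^U$ is surjective by complete reducibility, and so
\begin{equation}\label{qmono}
q(X_0)\leq q(X).
\end{equation}

Let $F\in\CC[X]$ be a highest weight vector of weight $\lambda$, and let $L_F\subset K$ be the stabilizer of the line $\CC F$. This group is connected and contains $T$, and its complexification is a Levi subgroup of $G$. We have $L_F=K$ exactly when $F$ is fixed by the derived group of $K$. Let $\frn_F^+$ and $\frn_F^-$ be the sums of the root spaces for the roots $\alpha$ with $\lan\lambda,\alpha^\vee\ran>0$ and $\lan\lambda,\alpha^\vee\ran<0$, respectively. Then $\frn_F^+F=0$, and $\frn_F^-F$ is an $L_F$-stable space with
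\begin{equation}\label{dimn}
\dim\frn_F^-F=\dim\frn_F^\pm=\nu(K)-\nu(L_F).
\end{equation}
If $\eta\in\frn_F^-$, then its conjugate $\bar\eta$ with respect to the real form $\frk$ lies in $\frn_F^+$. Therefore $\eta F=(\eta+\bar\eta)F$, which shows that
\begin{equation}\label{realspan}
\frn_F^-F\subset\frk F .
\end{equation}

We attach to $F$ the \emph{slice}
\[
\Sigma_F:=\{x\in X\mid F(x)\neq0,\ (\eta F)(x)=0\text{ for all }\eta\in\frn_F^-\}.
\]
The following is the local structure theorem of \cite[\S1]{BLV}, see also \cite[\S4]{Timashev}. It is applied to the dual of the module generated by $F$ and pulled back to $X$.

\begin{lem}\label{lemBLV}
The slice $\Sigma_F$ is an affine $(L_F)_\CC$-variety, and the action map
\[
\exp(\frn_F^+)\times\Sigma_F\longrightarrow\{x\in X\mid F(x)\neq 0\}
\]
is an isomorphism.
\end{lem}

Since $U$ is the semidirect product of $\exp(\frn_F^+)$ and a maximal unipotent subgroup of $(L_F)_\CC$, the lemma gives
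\begin{equation}\label{qslice}
q(\Sigma_F)=q(X),
\end{equation}
where the left-hand side refers to the action of $(L_F)_\CC$.

\section{Universal subspaces of the least dimension}

We begin by showing that a $K$-orbit meets the slice of any highest weight vector that does not vanish identically on it. Iterating this gives universal subspaces and subvarieties of dimension $q(X)$, which we make explicit for fermions. We then deduce the matching lower bound from Lemma \ref{lemlog}, whose proof is in the appendix. The two bounds are combined in Theorem \ref{mainthm}.

\subsection{Universal subvarieties}

\begin{defn}
A subset $Y$ of an affine $G$-variety $X$ is \emph{universal} if $KY=X$.
\end{defn}

\begin{lem}\label{lemmax}
Let $F\in\CC[X]$ be a highest weight vector. If the restriction of $|F|$ to the orbit $Kx$ attains its maximum at $x$, then $(\eta F)(x)=0$ for all $\eta\in\frn_F^-$.
\end{lem}

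\begin{proof}
If $F(x)=0$, then $F$ vanishes on $Kx$. Hence $(\xi F)(x)=0$ for all $\xi\in\frk$, and we conclude by (\ref{realspan}). Suppose that $F(x)\neq0$. Differentiating $|F|^2$ along the orbit gives
\[
\operatorname{Re}\bigl((\xi F)(x)\overline{F(x)}\bigr)=0\qquad\text{for all }\xi\in\frk .
\]
By (\ref{realspan}), both $\eta F$ and $\sqrt{-1}\,\eta F$ are of the form $\xi F$. So the real and imaginary parts of $(\eta F)(x)\overline{F(x)}$ both vanish.
\end{proof}

\begin{cor}\label{corupper}
Every affine $G$-variety $X$ has a universal subvariety of dimension at most $q(X)$.
\end{cor}

\begin{proof}
We use induction on $\dim X$, for all groups at once. If the derived group of $K$ acts trivially, then $q(X)=\dim X$ and we take $X$ itself. Otherwise there is a highest weight vector $F\in\CC[X]$ with $L_F\neq K$.

Let $X_0$ be the set of points $x$ such that $F$ vanishes on $Kx$. It is the common zero set of the $G$-module generated by $F$, so it is a proper $G$-stable subvariety. Its irreducible components are $G$-stable because $G$ is connected. By induction and (\ref{qmono}), there is a subvariety $Y_0\subset X_0$ of dimension at most $q(X)$ with $KY_0=X_0$.

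Every $K$-orbit outside $X_0$ is compact, so it meets $\Sigma_F$ by Lemma \ref{lemmax}. We have $\dim\Sigma_F<\dim X$ by Lemma \ref{lemBLV}. By induction and (\ref{qslice}), there is a subvariety $Y_1\subset\Sigma_F$ of dimension at most $q(X)$ with $L_FY_1=\Sigma_F$. The union of $Y_0$ and the closure of $Y_1$ is universal in $X$.
\end{proof}

\subsection{Towers of Levi subgroups}

In a representation, the construction can be carried out with linear functions only.

\begin{defn}\label{deftower}
Let $V$ be a representation of $K$. A \emph{tower} for $V$ consists of two chains
\[
K=K_0\supset K_1\supset\cdots\supset K_s,\qquad V=V_0\supset V_1\supset\cdots\supset V_s
\]
obtained as follows. For each $a=1,\dots,s$, we choose a linear function $F_a\in V_{a-1}^*$ which is a highest weight vector for some Borel subgroup of $(K_{a-1})_\CC$ containing $T$. Using the notation of Section \ref{secbasics} for the group $K_{a-1}$, we put
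\[
K_a=L_{F_a},\qquad V_a=\{v\in V_{a-1}\mid(\eta F_a)(v)=0\text{ for all }\eta\in\frn_{F_a}^-\}.
\]
The tower is \emph{complete} if the derived group of $K_s$ acts trivially on $V_s$.
\end{defn}

Each $V_a$ is a representation of $K_a$. As $T\subset K_a$, it is spanned by weight vectors. If a tower is not complete, then $V_s^*$ contains a highest weight vector $F$ with $L_F\neq K_s$, and we can add a step that lowers the dimension of the group. So complete towers exist.

Recall that the stabilizers in $K$ of the points of a suitable dense open subset of $V$, in the usual topology, are all conjugate to one subgroup $H$. It is called the \emph{principal isotropy group}.

\begin{lem}\label{lemtower}
For any tower, $V_s$ is a universal subspace of $V$ of codimension $\nu(K)-\nu(K_s)$. If the tower is complete, then $\dim V_s=q(V)$ and $\nu(K_s)=\nu(H)$.
\end{lem}

\begin{proof}
Lemma \ref{lemmax} gives $K_{a-1}V_a=V_{a-1}$. By (\ref{dimn}), the codimension of $V_a$ in $V_{a-1}$ is $\nu(K_{a-1})-\nu(K_a)$. This proves the first assertion.

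The slice $\Sigma_{F_a}\subset V_{a-1}$ is a nonempty Zariski open subset of $V_a$. Hence (\ref{qslice}) gives $q(V_a)=q(V_{a-1})$, where each space carries the action of its own group. If the tower is complete, then $q(V_s)=\dim V_s$, and therefore $\dim V_s=q(V)$.

It remains to compare $K_s$ with $H$ for a complete tower. Since $V_s$ is universal, $H$ contains a conjugate of the derived group of $K_s$. Thus $\nu(H)\geq\nu(K_s)$. For the opposite inequality, consider the $K$-equivariant map
\[
\pi:K\times_{K_s}V_s\to V,\qquad[k,v]\mapsto kv .
\]
It is smooth, proper and surjective. Its source and target have the same real dimension, because $\dim_\RR K/K_s=2\nu(K)-2\nu(K_s)$. By Sard's theorem, there is a regular value $v$ whose stabilizer is conjugate to $H$. The fiber $\pi^{-1}(v)$ is finite and nonempty, so the identity component of this stabilizer fixes a point of it. That component is then contained in a conjugate of $K_s$, and $\nu(H)\leq\nu(K_s)$.
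\end{proof}

\subsection{Slater determinants}\label{secSlater}

Let $K=\UU(M)$ and $V=\Lambda^N\CC^M$. The \emph{Slater determinants} $e_I=e_{i_1}\wedge\cdots\wedge e_{i_N}$, indexed by the $N$-element subsets $I=\{i_1<\cdots<i_N\}$ of $\{1,\dots,M\}$, form a basis of $V$. We denote the dual basis by $p_I$. A subset $I$ \emph{separates} two elements if it contains exactly one of them.

\begin{defn}
A sequence $I_1,\dots,I_s$ of $N$-element subsets of $\{1,\dots,M\}$ is \emph{admissible} if $|I_a\cap I_b|\leq N-2$ for $a\neq b$, and any two distinct elements are separated by some $I_a$. For such a sequence and for $i<j$, we put
\[
J_{ij}:=I_a\mathbin{\triangle}\{i,j\},
\]
where $a$ is the first index such that $I_a$ separates $i$ and $j$, and $\triangle$ denotes the symmetric difference.
\end{defn}

\begin{lem}\label{lemadm}
Admissible sequences exist whenever $3\leq N\leq M-3$.
\end{lem}

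\begin{proof}
Suppose first that $N$ is odd and $M$ is even. We read the elements modulo $M$ and take the cyclic intervals
\[
I_a=\{2a-1,2a,\dots,2a+N-2\},\qquad a=1,\dots,M/2 .
\]
Two of them differ by a rotation through $\delta$ places with $2\leq\delta\leq M/2$, so $|I_a\setminus I_b|=\min(\delta,N,M-N)\geq2$. For a given element, the indices $a$ of the intervals containing it form an arc in $\ZZ/(M/2)$. For the element $2b-1$ this arc ends at $b$ and has length $(N+1)/2$. For the element $2b$ it ends at $b$ and has length $(N-1)/2$. Both lengths lie between $1$ and $M/2-1$, so the arc determines the element. Hence the sequence is admissible. Moreover, each element lies in some of the sets but not in all of them.

If $N$ and $M$ are both odd, then $N\leq M-4$. We use the sequence just constructed for $N$-element subsets of $\{1,\dots,M-1\}$. The element $M$ is the only one that lies in none of the sets, so the sequence is still admissible.

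If $N$ is even, then $N\geq 4$. We take the sequence constructed above for $(N-1)$-element subsets of $\{1,\dots,M-1\}$ and adjoin $M$ to every set. The element $M$ is the only one that lies in all of the sets, so the result is admissible.
\end{proof}

\begin{lem}\label{lemSlater}
For an admissible sequence, the $\binom M2$ sets $J_{ij}$ are distinct, and the Slater determinants $e_I$ with $I$ different from all $J_{ij}$ span a universal subspace of $\Lambda^N\CC^M$.
\end{lem}

\begin{proof}
Divide $\{1,\dots,M\}$ into \emph{blocks of level $a$}, two elements being in the same block if none of $I_1,\dots,I_a$ separates them. Let $K_a$ be the product of the unitary groups of these blocks. Let $V_a$ be defined by the equations $p_{J_{ij}}=0$ for the pairs $i<j$ lying in different blocks of level $a$. We show by induction on $a$ that these data form a tower, with $F_a$ the restriction of $p_{I_a}$ to $V_{a-1}$.

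Each set $J_{ij}$ occurring in the definition of $V_{a-1}$ has $N-1$ elements in common with some $I_b$ with $b<a$. Thus it differs from $I_a$, and $F_a\neq0$. The function $p_{I_a}$ is a highest weight vector for $K_{a-1}$, once we order each block so that its elements in $I_a$ come last. The same holds for $F_a$, because restriction to $V_{a-1}$ is $K_{a-1}$-equivariant. The roots of $K_{a-1}$ that are not orthogonal to the weight of $F_a$ correspond to the pairs $\{i,j\}$ which lie in one block of level $a-1$ and are separated by $I_a$. Therefore $L_{F_a}=K_a$, and $\frn_{F_a}^-F_a$ is spanned by the restrictions of $p_{J_{ij}}$ for these pairs. This completes the induction.

The blocks of level $s$ are single elements, so $K_s=T$. By Lemma \ref{lemtower}, the subspace $V_s$ is universal of codimension $\nu(\UU(M))=\binom M2$. In particular its $\binom M2$ equations are distinct.
\end{proof}

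For example, if $N=3$ and $M=6$, the sequence of Lemma \ref{lemadm} is $123$, $345$, $156$. The determinants that remain are $e_{123}$, $e_{345}$, $e_{156}$, $e_{246}$ and $e_{456}$.

\subsection{Bounding $\dim Y$ from below}

\begin{thm}\label{thmlower}
If $Y$ is a universal subvariety of an affine $G$-variety $X$, then $\dim Y\geq q(X)$.
\end{thm}

\begin{proof}
Write $q=q(X)$. We may assume that $q\geq1$. Choose algebraically independent highest weight vectors $F_1,\dots,F_q\in\CC[X]$, of weights $\lambda_1,\dots,\lambda_q$. Give the irreducible module generated by $F_i$ a $K$-invariant Hermitian inner product in which $F_i$ has length one. Extend $F_i$ to an orthonormal basis $f_{i1}=F_i,f_{i2},\dots,f_{ir_i}$ of weight vectors, and put
\[
h_i(x):=\Bigl(\sum_{j=1}^{r_i}|f_{ij}(x)|^2\Bigr)^{1/2}.
\]
This is the norm of the functional of evaluation at $x$ on that module. Hence $h_i$ is $K$-invariant, and so is the map
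\[
\ell=(\log h_1,\dots,\log h_q):X^\circ\to\RR^q,
\]
where $X^\circ$ is the set on which no $h_i$ vanishes. Since $Y$ is universal, $\ell(X^\circ)=\ell(Y\cap X^\circ)$.

Suppose that $\dim Y<q$. By Lemma \ref{lemlog}, there are a finite set $A\subset\ZZ^q\setminus\{0\}$ and a constant $C$ such that
\begin{equation}\label{slabs}
\ell(X^\circ)\subset\bigcup_{a\in A}\{w\in\RR^q\mid |a\cdot w|\leq C\}.
\end{equation}
The morphism $(F_1,\dots,F_q):X\to\CC^q$ is dominant, so its image contains a nonempty Zariski open set. Therefore the vectors
\[
w(x):=(\log|F_1(x)|,\dots,\log|F_q(x)|),
\]
for the points $x$ at which no $F_i$ vanishes, are dense in $\RR^q$. The complement of the union in (\ref{slabs}) is open and nonempty. So we can fix such a point $x$ with $|a\cdot w(x)|>C$ for every $a\in A$.

Next, choose a cocharacter $\gamma:\CC^\times\to T_\CC$ with $\lan\alpha,\gamma\ran>0$ for all positive roots $\alpha$. Put $m_i=\lan\lambda_i,\gamma\ran$ and $m=(m_1,\dots,m_q)$. For real $t>0$, let $x_t=\gamma(t)^{-1}x$. A weight vector $f$ of weight $\mu$ satisfies $f(x_t)=t^{\lan\mu,\gamma\ran}f(x)$. If $\mu$ is the weight of $f_{ij}$ with $j>1$, then $\lambda_i-\mu$ is a nonzero sum of positive roots, and so $\lan\mu,\gamma\ran<m_i$. It follows that $x_t\in X^\circ$ and
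\[
\ell(x_t)=w(x)+(\log t)\,m+o(1)\qquad(t\to\infty).
\]
Let $a\in A$. If $a\cdot m\neq0$, then $|a\cdot\ell(x_t)|$ tends to infinity. If $a\cdot m=0$, then it tends to $|a\cdot w(x)|$, which exceeds $C$. As $A$ is finite, the point $\ell(x_t)$ violates (\ref{slabs}) for large $t$. This contradiction proves the theorem.
\end{proof}

\begin{rem}
The bound cannot be obtained by counting parameters, because a smaller subvariety may well meet an open set of orbits. Let $K=\UU(1)^3$ act on $\CC^3$ coordinatewise, so that $q(\CC^3)=3$. The plane $z_1+z_2+z_3=0$ meets exactly those orbits on which $|z_1|,|z_2|,|z_3|$ satisfy the triangle inequalities.
\end{rem}

\subsection{Main theorem}

\begin{thm}\label{mainthm}
Let $K$ be a compact connected Lie group with complexification $G$.
\begin{enumerate}
\item[\rm(1)] The least dimension of a universal subvariety of an affine $G$-variety $X$ is $q(X)$.
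\item[\rm(2)] Let $V$ be a representation of $K$ with principal isotropy group $H$. The least dimension of a universal subvariety of $V$ is
\begin{equation}\label{formula}
\dim V-\nu(K)+\nu(H),
\end{equation}
and it is attained by a linear subspace spanned by weight vectors. Hence {\rm(\ref{formula})} is also the least dimension of a universal complex subspace of $V$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Corollary \ref{corupper} and Theorem \ref{thmlower}. For (2), take a complete tower for $V$. By Lemma \ref{lemtower}, its last space $V_s$ is universal and spanned by weight vectors, and
\[
q(V)=\dim V_s=\dim V-\nu(K)+\nu(K_s)=\dim V-\nu(K)+\nu(H).
\]
Now apply (1).
\end{proof}

In particular, no universal subvariety of $V$ has codimension greater than $\nu(K)$. So every tower that ends with $K_s=T$ yields a universal subspace of the least dimension. Together with Lemmas \ref{lemadm} and \ref{lemSlater}, this settles the fermionic case.

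\begin{cor}\label{corfermion}
Let $3\leq N\leq M-3$. The least number of Slater determinants that span a universal subspace of $\Lambda^N\CC^M$ for $\UU(M)$ is
\[
\binom MN-\binom M2 .
\]
It is attained by omitting the determinants $e_{J_{ij}}$, $1\leq i<j\leq M$, for any admissible sequence. No complex subspace or subvariety of smaller dimension is universal.
\end{cor}

We record some other cases. The normal form in (3) is due to \cite{CHS} and the one in (4) is Schur's. For these two, what we add is the lower bound for all subspaces and subvarieties.

\begin{cor}\label{corothers}
The least dimension of a universal complex subspace, and of a universal subvariety, is as follows.
\begin{enumerate}
\item[\rm(1)] For $\UU(M)$ acting on $\Sym^N\CC^M$ with $N\geq2$, it is $\binom{M+N-1}{N}-\binom M2$.
\item[\rm(2)] For $\Spin(2M)$ acting on the even Fock space $\Lambda^{\mathrm{ev}}\CC^M$ with $M\geq7$, it is $2^{M-1}-M(M-1)$.
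\item[\rm(3)] For $\UU(d_1)\times\cdots\times\UU(d_n)$ acting on $\CC^{d_1}\otimes\cdots\otimes\CC^{d_n}$ with $n\geq2$ and $d_1\leq\cdots\leq d_n$, it is
\[
d_1\cdots d_n-\sum_{i=1}^n\binom{d_i}2+\binom e2,\qquad\text{where } e=\max(d_n-d_1\cdots d_{n-1},\,0).
\]
\item[\rm(4)] For $\UU(n)$ acting on complex $n\times n$ matrices by conjugation, it is $\binom{n+1}2$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) For $a=1,\dots,M-1$, let $F_a$ be the coefficient of the monomial $e_a^N$. At step $a$ the group becomes $K_a=\UU(1)^a\times\UU(M-a)$, and the monomials $e_a^{N-1}e_j$ with $j>a$ are omitted. Since $N\geq2$, no pure power is ever omitted, so each $F_a$ is nonzero on $V_{a-1}$. We obtain a tower ending with $T$.

(2) Let $F_1$ be the coefficient of $1\in\Lambda^0\CC^M$. Then $K_1$ is a double cover of $\UU(M)$, and $V_1$ is the sum of the spaces $\Lambda^{2k}\CC^M$ with $k\neq1$. The group $K_1$ acts on each of them by the usual action twisted by a character. Since $4\leq M-3$, there is an admissible sequence of $4$-element subsets $I_a$. Continuing with the functions $p_{I_a}$ as in the proof of Lemma \ref{lemSlater}, we obtain a tower ending with $T$. Finally, $\nu(\Spin(2M))=M(M-1)$.

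(3) Regard a tensor $v$ as a matrix $v_i$ with $d_i$ rows, and let $\rho_i=v_iv_i^*$. For $i<n$, the matrix $v_i$ has at least $d_i$ columns. Thus, for $v$ in a dense open set, $\rho_i$ has distinct eigenvalues for $i<n$, while $\rho_n$ has simple nonzero eigenvalues and a kernel of dimension $e$. The stabilizer of $v$ commutes with every $\rho_i$, so it lies in the product of a torus and the unitary group $\UU(e)$ of that kernel. It also contains $\UU(e)$. Hence $\nu(H)=\binom e2$, and we apply (\ref{formula}).

(4) The upper triangular matrices form a universal subspace of codimension $\binom n2=\nu(\UU(n))$.
\end{proof}

\section{Appendix: Logarithms of norms on a subvariety}\label{appendix}

Here we prove the estimate that was needed for Theorem \ref{thmlower}. When each norm consists of a single function, it is the basic observation behind the theory of logarithmic limit sets \cite{Bergman,BG}.

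\begin{lem}\label{lemlog}
Let $Y$ be a complex affine algebraic set of dimension less than $q$. For $i=1,\dots,q$, let $f_{i1},\dots,f_{ir_i}$ be regular functions on $Y$, and put $h_i=\bigl(\sum_j|f_{ij}|^2\bigr)^{1/2}$. Then there are a finite set $A\subset\ZZ^q\setminus\{0\}$ and a constant $C$ with the following property. For every $y\in Y$ at which no $h_i$ vanishes, some $a\in A$ satisfies
\[
\Bigl|\sum_{i=1}^qa_i\log h_i(y)\Bigr|\leq C .
\]
\end{lem}

\begin{proof}
Let $\mathbf j=(j_1,\dots,j_q)$ with $1\leq j_i\leq r_i$. The image of
\[
(f_{1j_1},\dots,f_{qj_q}):Y\to\CC^q
\]
has dimension less than $q$. For each of the finitely many $\mathbf j$, fix a nonzero polynomial $P_{\mathbf j}$ vanishing on this image.

Given $y$, choose $j_i$ so that $z_i=f_{ij_i}(y)$ has the largest modulus among $f_{i1}(y),\dots,f_{ir_i}(y)$. Then $z_i\neq0$ and
\begin{equation}\label{maxnorm}
0\leq\log h_i(y)-\log|z_i|\leq\tfrac12\log r_i .
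\end{equation}
Write $P_{\mathbf j}(z)=\sum_\alpha c_\alpha z^\alpha$ as a sum of $\tau$ nonzero terms. This sum vanishes at our point $z$, so $\tau\geq2$. Let $c_\alpha z^\alpha$ be a term of the largest modulus, and let $c_\beta z^\beta$ be the largest of the other terms. Then
\[
|c_\beta z^\beta|\leq|c_\alpha z^\alpha|\leq(\tau-1)\,|c_\beta z^\beta| .
\]
Taking logarithms, we see that $\bigl|\sum_i(\alpha_i-\beta_i)\log|z_i|\bigr|$ is bounded by a constant depending only on $P_{\mathbf j}$. By (\ref{maxnorm}), such a bound also holds with $h_i(y)$ in place of $|z_i|$. We may therefore take for $A$ the set of all differences $\alpha-\beta$ of distinct exponents of the polynomials $P_{\mathbf j}$.
\end{proof}

\end{document}
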